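\documentclass[prd,aps,preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{slashed}
\newcommand{\keV}{\mathrm{keV}}
\newcommand{\MeV}{\mathrm{MeV}}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\cm}{\mathrm{cm}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\ty}{(\mathrm{t\,yr})}

\begin{document}

\title{Semi-annihilating $Z_3$ Dark Matter for a keV Line in Xenon Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xenon experiments are now sensitive to electronic recoil lines of about 20 events per tonne-year. Boosted fermions from thermal $Z_3$ semi-annihilation were proposed as a source of keV recoils. That mechanism needs additional radiation, and present accelerator limits leave it a few events per tonne-year at most. We show that a 20 MeV thermal relic can give more than 100 events per tonne-year, in a true line, with standard cosmology. The process $X+X\to\overline X+\psi_1$ produces a slow dark fermion, which is excited by coherent scattering in the Earth and emits a photon inside the detector. A discrete symmetry forbids production of the excited state at the source, so no Galactic X-ray line arises. We obtain the rate in closed form for a transparent Earth, where it is nearly $10^4$ times the elastic electron rate, and a lower bound that holds at any optical depth. We give parameters with a 25 keV line for which XENONnT is the strongest of the constraints we examine.
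\end{abstract}

\maketitle

\section{Introduction}

The XENON1T excess of electronic recoils at $2$--$3~\keV$~\cite{XENON1T} was not confirmed by its successor. XENONnT measures $(15.8\pm1.3)$ events$/(\mathrm{t\,yr\,keV})$ between 1 and $30~\keV$, excludes the former peak at about $4\sigma$, and limits a line at $14.4~\keV$ to 20 events$/\ty$~\cite{XENONnT}. It is natural to ask whether the mechanisms proposed for the excess can produce any signal at this level.

Boosted dark matter (DM)~\cite{Agashe,Kannike,Fornal} was one of them. Ko and Tang~\cite{KT} obtained the boosted flux from semi-annihilation~\cite{Hambye,DEramo}, $X+X\to\overline X+V(\to\psi\overline\psi)$, and let $\psi$ scatter elastically on electrons through a dark photon. Their model needs a light invisible particle, and hence a non-standard cosmology, as well as two mass ratios fixed to $0.2\%$. Its kinetic mixing is now excluded by NA64~\cite{NA64,Fabbrichesi}. Later studies of semi-annihilation turned to nuclear recoils~\cite{BK1,BK2,FT}, for which xenon detectors need momenta above $14~\MeV$.

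A separate line of work concerns luminous DM, which is excited in the Earth and radiates in the detector~\cite{Feldstein,Eby,Bell,Baryakhtar,Emken}. Ref.~\cite{Baryakhtar} combined excitation through a dark photon with decay through a dipole, as we shall do. The terrestrial excitation there draws on the kinetic energy of the halo, so a $25~\keV$ line would need DM heavier than $7~\GeV$. Excitation of a fast flux has been considered for solar neutrinos~\cite{Plestid}, and for boosted DM with $e^+e^-$ final states~\cite{KPS,HighZ}.

In this study we use the Earth to convert the semi-annihilation flux into a line. A slow dark fermion scatters on nuclei far more often than on electrons, but the nuclear recoils are too soft to be seen. If each scattering stores energy that is later released as a photon, this large rate becomes visible. The gain allows a dark photon that is heavier and decays visibly, so the additional radiation is not needed. The mass splitting that sets the line energy also stops the late annihilation of the dark fermion. With a thermal cross section we find at least 100 events$/\ty$, compared with at most 4 for the elastic mechanism under present limits. One mass coincidence at the $1\%$ level remains. The line lies above about $15~\keV$, and we do not attempt to reproduce the excluded peak at $2$--$3~\keV$.

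We introduce the model in Sec.~\ref{sec:model} and work out the production, scattering and decay in Sec.~\ref{sec:kin}. The line rate is derived in Sec.~\ref{sec:event}, and the relic density and the other constraints are examined in Sec.~\ref{sec:const}. A summary closes the paper. All numbers are analytic evaluations of the formulas shown.

\section{The Model}\label{sec:model}

The dark sector contains a Dirac fermion $X$, which is the main DM component, a pseudo-Dirac pair $\psi_{1,2}$~\cite{TSW} with splitting $\delta=m_2-m_1$, and a dark photon $A'$:
\begin{align}
\mathcal L\supset{}&\overline X(i\slashed\partial-m_X)X+\frac12\sum_{i=1,2}\overline\psi_i(i\slashed\partial-m_i)\psi_i-\frac14F'_{\mu\nu}F'^{\mu\nu}+\frac12m_{A'}^2A'_\mu A'^\mu-\frac\epsilon2F'_{\mu\nu}F^{\mu\nu}\nonumber\\
&+ifA'_\mu\overline\psi_1\gamma^\mu\psi_2-\frac{i\mu_\psi}{2}\overline\psi_1\sigma^{\mu\nu}\psi_2F_{\mu\nu}
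+\left[\frac G2\,(\overline{X^c}P_RX)(\overline\psi_1P_LX)+\mathrm{h.c.}\right].\label{eq:L}
\end{align}
The first two terms of the second line are the gauge coupling and the magnetic moment of $\psi=(\psi_1+i\psi_2)/\sqrt2$, and we write $\alpha'=f^2/4\pi$. The $Z_3$ symmetry stabilizes $X$, and dark fermion parity stabilizes $\psi_1$.

\begin{table}[tb]
\caption{Transformation of the fields under $Z_3$ and $\mathcal C$.}\label{tab:charges}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Fields & $~X~$ & $~\psi_1~$ & $~\psi_2~$ & $~A'_\mu~$ & $~A_\mu~$\\ \hline
$Z_3$ charge & 1 & 0 & 0 & 0 & 0\\ \hline
$\mathcal C$ parity & $+$ & $+$ & $-$ & $-$ & $-$\\ \hline
\end{tabular}
\end{table}

The Lagrangian is also invariant under the operation $\mathcal C$ of Table~\ref{tab:charges}, which acts on $\psi$ and on QED as charge conjugation and leaves $X$ unchanged. It forbids $X+X\to\overline X+\psi_2$, and it forbids any coupling of $X$ to a single $A'$ or photon. The weak interactions violate $\mathcal C$ by a negligible amount at these energies.

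The four-fermion operator has a renormalizable origin. A scalar $S$ with $Z_3$ charge 1 and couplings $\frac12y_1S\,\overline{X^c}P_RX+y_2S^\dagger\overline\psi_1P_LX$ gives $|G|=y_1y_2/M_S^2$, as in Ref.~\cite{BCS}. To generate $y_2$ and $\delta$, let a dark Higgs field $\phi$ of unit charge break the gauge symmetry, and add a neutral Majorana fermion $N$ with couplings $yS^\dagger\overline NP_LX$ and $y'\overline N(\phi^\dagger\psi+\phi\psi^c)$. Then $N$ mixes only with $\psi_1$, by an angle $\theta$, so that $y_2=\theta y$ and $\delta\simeq\theta^2M_N$. The choice $M_N=1~\GeV$, $M_S=0.25~\GeV$, $\theta=5\times10^{-3}$ and $y,y_1\simeq1$ reproduces the values used below. We treat $\mu_\psi$ as an effective coupling.

We take $m_1<m_{A'}<2m_1$, so that $A'$ decays into $e^+e^-$ and $\psi\psi\to A'A'$ is closed at low temperature. Our benchmark is
\begin{gather}
m_1=20~\MeV,\quad m_X=20.18~\MeV,\quad\delta=25~\keV,\quad m_{A'}=32~\MeV,\nonumber\\
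\alpha'=0.02,\quad\epsilon=4\times10^{-4},\quad\mu_\psi=5\times10^{-5}~\GeV^{-1},\label{eq:bench}
\end{gather}
with $G$ fixed by the relic density.

\section{Kinematics}\label{sec:kin}

The signal arises from the sequence
\begin{equation}
X+X\to\overline X+\psi_1,\qquad\psi_1+Z\to\psi_2+Z,\qquad\psi_2\to\psi_1+\gamma,
\end{equation}
whose steps take place in the Galaxy, the Earth and the detector. With $\Delta=m_X-m_1$ and $r=m_1/m_X$, the $\psi_1$ produced by DM at rest has kinetic energy and momentum
\begin{equation}
E_K=\frac{\Delta\,(3m_X-m_1)}{4m_X},\qquad p=\frac{m_X}{4}\sqrt{(9-r^2)(1-r^2)}.
\end{equation}
At the benchmark $E_K=90~\keV$, $p=1.90~\MeV$ and the velocity is $v_1=0.095$.

The amplitude for $X(p_1)X(p_2)\to\overline X(p_3)\psi_1(p_4)$ has three terms, according to which leg is attached to $\psi_1$. Their squares give the first three terms in
\begin{equation}
\sum|\mathcal M|^2=4G^2\left[(p_1\!\cdot\!p_2)(p_3\!\cdot\!p_4)+(p_1\!\cdot\!p_3)(p_2\!\cdot\!p_4)+(p_2\!\cdot\!p_3)(p_1\!\cdot\!p_4)+m_X^2m_1^2\right].
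\end{equation}
The interference terms contain two mass insertions and sum to $4G^2m_X^2(p_1+p_2-p_3)\cdot p_4$, which is the last term. For DM at rest the bracket equals $m_X^4(9-r^2)(3+r^2)/8$. Averaging over spins and multiplying by the phase space factor $p/(32\pi m_X^3)$, we have
\begin{equation}
\sigma v_0=\frac{G^2m_X^2}{1024\pi}(9-r^2)^{3/2}(3+r^2)(1-r^2)^{1/2}\simeq\frac{G^2m_Xp}{8\pi}.\label{eq:sv}
\end{equation}
For a small collision energy $E$ the final momentum is $\sqrt{m_X(\Delta+E)}$, so $\sigma v\simeq\sigma v_0\sqrt{1+E/\Delta}$.

A nucleus in the rock takes up almost no energy. The excited state therefore leaves with velocity $v_2=wv_1$, where $w=\sqrt{1-\delta/E_K}=0.85$. The momentum transfer lies between $0.3$ and $3.5~\MeV$, far above the atomic scale and far below $m_{A'}$ and the inverse nuclear radius. The scattering is thus coherent and isotropic, with
\begin{equation}
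\sigma_{1\to2}=wZ^2\sigma_p,\qquad\sigma_{2\to1}=\frac{Z^2\sigma_p}{w},\qquad\sigma_p\equiv\frac{16\pi\alpha\alpha'\epsilon^2m_1^2}{m_{A'}^4}.\label{eq:sigp}
\end{equation}
The corresponding reference cross section on electrons is $\sigma_e\simeq(m_e/m_1)^2\sigma_p$. The benchmark has $\sigma_p=1.74\times10^{-34}~\cm^2$ and $\sigma_e=1.1\times10^{-37}~\cm^2$.

The excited state has width $\mu_\psi^2\delta^3/\pi$. With $v_2=0.081$, its decay length is
\begin{equation}
\ell\simeq\frac{\pi v_2}{\mu_\psi^2\delta^3}=1280~\mathrm{km}\times\left(\frac{5\times10^{-5}~\GeV^{-1}}{\mu_\psi}\right)^2.
\end{equation}
The photon energy is uniformly distributed between $\delta(1-v_2)$ and $\delta(1+v_2)$. The rms width of $1.2~\keV$ is below the detector resolution of $1.6~\keV$~\cite{XENON1T}. The photon is absorbed within a millimetre of liquid xenon and appears as a single electronic recoil.

\section{Event Rate}\label{sec:event}

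If $X$ and $\overline X$ have total density $n_X$, the reaction and its conjugate occur at the rate $n_X^2\sigma v_0/4$ per unit volume. The all-sky flux of $\psi_1$ is
\begin{equation}
\Phi=y_X^2\,\frac{\sigma v_0}{4}\,\frac{J}{4\pi m_X^2}\simeq0.25~\cm^{-2}\s^{-1}.\label{eq:flux}
\end{equation}
Here $J=\int d\Omega\,dl\,\rho_{\rm DM}^2=8.0\times10^{22}~\GeV^2\cm^{-5}$ for the NFW halo of Ref.~\cite{BK1}, and $y_X$ is the DM fraction in $X$. We have used the thermal values of $\sigma v_0$ and $y_X$ from Sec.~\ref{sec:relic}.

We model the Earth as a uniform sphere of radius $R_E$ with
\begin{equation}
\Sigma=\sigma_p\sum_in_iZ_i^2,\qquad\sum_in_iZ_i^2=9\times10^{24}~\cm^{-3},
\end{equation}
the value for Gran Sasso rock~\cite{BK1}. The depth of the laboratory is negligible compared with $\ell$ and $1/\Sigma$, so we place the detector at the surface. If $\Phi_2$ is the flux of $\psi_2$ there, summed over directions, the rate is $R=\mathcal V\Phi_2/\ell$. The volume of xenon is $\mathcal V=3.5\times10^5~\cm^3$ per tonne.

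A line of sight at angle $\arccos c'$ from the nadir runs through the Earth for a length $2R_Ec'$. An excited state survives a distance $l$ with probability $e^{-\kappa l}$, where $\kappa=1/\ell+\Sigma/w$. Let $\Phi_1$ be the flux of $\psi_1$ that has not yet scattered, averaged over the azimuth of the line of sight. First collisions alone then give
\begin{equation}
\Phi_2\geq\frac{w\Sigma}{2}\int_0^1dc'\int_0^{2R_Ec'}dl\;e^{-\kappa l}\,\Phi_1(l,c'),\label{eq:transport}
\end{equation}
since all further collisions contribute positively.

For a transparent Earth, $\Sigma R_E\ll1$, we have $\Phi_1=\Phi$ and $\kappa=1/\ell$, and Eq.~(\ref{eq:transport}) becomes an equality:
\begin{equation}
R=\frac12\mathcal Vw\Sigma\,\Phi\left[1-\frac{\ell}{2R_E}\left(1-e^{-2R_E/\ell}\right)\right].\label{eq:thin}
\end{equation}
For $\ell\ll R_E$ this does not depend on $\mu_\psi$. It may be compared with elastic scattering, whose total rate is $R_{\rm el}\lesssim n_e\sigma_e\Phi$ with $n_e=2.5\times10^{29}$ electrons per tonne:
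\begin{equation}
\frac{R}{n_e\sigma_e\Phi}=\frac{w\mathcal V\sum_in_iZ_i^2}{2n_e}\,\frac{m_1^2}{m_e^2}\simeq8\times10^3\left(\frac{m_1}{20~\MeV}\right)^2.\label{eq:gain}
\end{equation}

At the benchmark $2\Sigma R_E=2.0$, so attenuation matters. We can still bound the rate from below by keeping only particles that come from above the horizon. Consider those with zenith angle $\arccos c$ and intensity $I$. The point $(l,c')$ lies a distance $lc'$ below the plane tangent to the Earth at the detector. Since the whole Earth is below this plane, the path through rock is at most $lc'/c$, and
\begin{equation}
\Phi_1(l,c')\geq\int_{c>0}d\Omega\,I\,e^{-w\Sigma lc'/c}.
\end{equation}
The integral over $l$ in Eq.~(\ref{eq:transport}) is now elementary. With $\kappa'=\kappa+w\Sigma c'/c$, we find
\begin{equation}
w\Sigma\int_0^1dc'\,\frac{1-e^{-2R_Ec'\kappa'}}{\kappa'}\geq c\ln\left(1+\frac ac\right)-\frac{a}{2\kappa R_E},\qquad a\equiv\frac{w\Sigma}{\kappa}.
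\end{equation}
The first term is exact, and in the second we used $\kappa'\geq\kappa$ and extended the integral to infinity. The right side increases with $c$. If a fraction $\eta$ of the flux arrives with $c>c_0$, then
\begin{equation}
R\geq\frac{\mathcal V\,\eta\,\Phi}{2\ell}\left[c_0\ln\left(1+\frac a{c_0}\right)-\frac{a}{2\kappa R_E}\right].\label{eq:bound}
\end{equation}
This holds for any optical depth and decay length. The bound increases with $\Sigma$ when it is positive, so using the crust value in place of the denser mantle is conservative.

The daily average of $\eta$ can be bounded for any spherical halo. At the latitude of Gran Sasso, a direction with declination $b$ has $c>0.1$ for a fraction
\begin{equation}
F(b)=\frac1\pi\arccos\frac{0.1-0.675\sin b}{0.738\cos b}
\end{equation}
of the day, and $F$ increases with $b$. The Galactic center has $b=-29^\circ$ and $F=0.27$. On a circle of angular radius $\vartheta$ around it, $\sin b=-0.485\cos\vartheta+0.875\sin\vartheta\cos\varphi$. At least half of every such circle has $b\geq-29^\circ$, so $\eta\geq0.13$ for $c_0=0.1$.

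The benchmark has $\Sigma=1.57\times10^{-9}~\cm^{-1}$, $\kappa=9.6\times10^{-9}~\cm^{-1}$ and $a=0.139$. The bracket in Eq.~(\ref{eq:bound}) equals $0.076$, and we obtain our main result,
\begin{equation}
R\gtrsim100~\text{events}/\ty.\label{eq:main}
\end{equation}
This exceeds the size of the former excess, about 60 events$/\ty$.

For comparison, the elastic mechanism of Ref.~\cite{KT} uses an invisibly decaying $A'$ of mass $\gtrsim10~\MeV$. NA64 requires $\epsilon<1.4\times10^{-5}$ at $10~\MeV$~\cite{NA64,Fabbrichesi}, which gives $\sigma_e<3.7\times10^{-37}~\cm^2$ for $\alpha'\leq0.5$. Heavier dark photons give less. The largest thermal flux in that model, with $m_X=20~\MeV$, two fermions per reaction and no threshold suppression, is $1.4~\cm^{-2}\s^{-1}$. Hence $R_{\rm el}\lesssim4$ events$/\ty$.

The rate in Eq.~(\ref{eq:main}) is large enough that XENONnT already constrains the model. Its exposure of $1.16$ t\,yr and average background correspond to about 150 events between 21 and $29~\keV$. Counting statistics then gives $R\lesssim20$ events$/\ty$, close to the published limit at $14.4~\keV$~\cite{XENONnT}. We use this estimate in place of a likelihood analysis. Since Eq.~(\ref{eq:bound}) gives 27 events$/\ty$ at half the benchmark dipole, we have
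\begin{equation}
\mu_\psi\lesssim2.5\times10^{-5}~\GeV^{-1}\label{eq:mulimit}
\end{equation}
when the other parameters are held fixed. The photon rate is continuous in $\mu_\psi$ and falls as $\mu_\psi^2$ for $\ell\gg R_E$. Every rate up to the present limit is therefore realized.

For weaker scattering and $\ell\ll R_E$, Eq.~(\ref{eq:thin}) gives a limit on any flux of such fermions with $w\simeq0.85$,
\begin{equation}
\Phi\,\sigma_p\lesssim5\times10^{-37}~\s^{-1}.
\end{equation}
At momenta too low for xenon nuclear recoils, the best reach quoted for semi-annihilation is that of CRESST, $\sigma_p\simeq10^{-32}~\cm^2$ for $\Phi\simeq0.3~\cm^{-2}\s^{-1}$~\cite{BK2}. When the luminous transition is present, the line search is more sensitive by over three orders of magnitude.

\section{Constraints}\label{sec:const}

We check the constraints at the benchmark. Lowering $\mu_\psi$ to satisfy Eq.~(\ref{eq:mulimit}) relaxes them or leaves them essentially unchanged.

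\subsection{Relic Density}\label{sec:relic}

Let $n_0=\rho_{\rm DM}/m_X$, scaled back from today as $a^{-3}$, and let $y_X=n_X/n_0$ and $y_\psi=(n_1+n_2)/n_0$. We use $W=\int_t^\infty n_0\,dt$ as the time variable. In the radiation era $dW/dT\simeq n_0/(HT)$, which is $1.96\times10^{25}~\s\,\cm^{-3}\MeV^{-1}$ for $T\gtrsim m_e$ and $1.27\times10^{25}~\s\,\cm^{-3}\MeV^{-1}$ for $T\ll m_e$.

The dark fermions stay in equilibrium through $\psi_1\psi_2\leftrightarrow e^+e^-$, with
\begin{equation}
(\sigma v)_{12}=\frac{16\pi\alpha\alpha'\epsilon^2m_1^2}{(s-m_{A'}^2)^2},
\end{equation}
which is $1.65\times10^{-23}~\cm^3/\s$ at threshold. The usual criterion~\cite{KolbTurner} puts the freeze-out of $X$ at $T_f\simeq m_X/17$. Afterwards $dy_X/dW=\langle\sigma v\rangle y_X^2/4$. With $\langle\sigma v\rangle\simeq\sigma v_0\sqrt{1+3T/2\Delta}$, the final abundance is given by
\begin{equation}
\frac1{y_X}\simeq\frac{\sigma v_0}{4}\,W(T_f)\,\frac{2\left[(1+u)^{3/2}-1\right]}{3u},\qquad u=\frac{3T_f}{2\Delta}.
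\end{equation}
For $u=9.9$ we find
\begin{equation}
\sigma v_0\simeq\frac{7.3\times10^{-26}~\cm^3/\s}{y_X},\qquad G\simeq(4~\GeV)^{-2}.
\end{equation}
If $X$ decouples kinetically at $T_f$, the integrand $\sqrt{1+uT/T_f}$ becomes $\sqrt{1+u(T/T_f)^2}$. This raises $\sigma v_0$ and the flux by $20\%$, which indicates the accuracy of our freeze-out estimate.

The abundance of $\psi$ is not set by its own freeze-out, because semi-annihilation keeps replenishing it. This is the balanced freeze-out of Ref.~\cite{Agashe}. Using $n_2/n_1=e^{-\delta/T}$, we have for $T\ll m_1$
\begin{equation}
-\frac{dy_\psi}{dW}=Q-Ky_\psi^2,\qquad Q=\frac{\langle\sigma v\rangle}{4}y_X^2,\qquad K=\frac{\langle\sigma v\rangle_{12}}{2\cosh^2(\delta/2T)}.\label{eq:psi}
\end{equation}
Other annihilation channels can only lower $y_\psi$. Suppose $Q\leq\overline Q$ and $K\geq\underline K$ over an interval $\Delta W$. Comparison with the constant-coefficient solution that starts at infinity shows that, whatever the initial abundance,
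\begin{equation}
y_\psi\leq\sqrt{\overline Q/\underline K}\;\coth\left(\sqrt{\overline Q\,\underline K}\,\Delta W\right)
\end{equation}
at the end of the interval. We take $\delta<T<0.2~\MeV$, and evaluate $(\sigma v)_{12}$ at the mean energy $s=4m_1^2+6m_1T$, which underestimates its average. Then $\overline Q=3.6\times10^{-26}~\cm^3/\s$, $\underline K=6.0\times10^{-24}~\cm^3/\s$ and $\Delta W\geq2.2\times10^{24}~\s/\cm^3$, so that $y_\psi\leq0.101$. Later production adds at most $\int_0^{W(\delta)}Q\,dW=0.006$. Today, therefore,
\begin{equation}
y_\psi\lesssim0.11,\qquad y_X\gtrsim0.89,\label{eq:ypsi}
\end{equation}
and Eq.~(\ref{eq:flux}) uses the lower value of $y_X$.

\subsection{Galactic Bound}

The thermal cross section is five orders of magnitude below the structure formation limit $\sigma v\leq4.2\times10^{-19}(m_X/\GeV)~\cm^3/\s$~\cite{BK2}. Self-scattering through $S$ is of order $10^{-4}~\cm^2/\mathrm g$.

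If $\psi_2$ were produced together with $\psi_1$, its decays would give a Galactic X-ray line with a flux comparable to $\Phi$. The symmetry $\mathcal C$ forbids this. Excitation on an interstellar column of $10^{23}~\cm^{-2}$ has a probability of only $2\times10^{-11}$. Excitation on the relic fermions, $\psi_1\psi_1\to\psi_2\psi_2$, is closed because $E_K<4\delta$.

\subsection{Direct Detection}

The halo $X$ has no tree-level interaction with matter. The relic $\psi_1$ has kinetic energy below $70$~eV and cannot be excited. Its elastic scattering arises only at second order in $\epsilon$.

The boosted $\psi_1$ gives nuclear recoils up to $p^2(1+w)^2/2m_N$. This is $0.05~\keV$ in xenon and $0.17~\keV$ in argon, well below the $0.6~\keV$ threshold of DarkSide-50~\cite{DS50}. It is for this reason that we take $\Delta$ small. The product $\Phi\sigma_p=4\times10^{-35}~\s^{-1}$ is about 70 times below the CRESST reach quoted above.

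The Sun can also excite the relic $\psi_1$~\cite{Baryakhtar,AnNie}. To overestimate this source, we place all $N_e=10^{57}$ solar electrons at the central temperature $T_c=1.35~\keV$. We also multiply the local density $n_1\leq1.6~\cm^{-3}$ by 7 for gravitational focusing. Detailed balance then gives
\begin{equation}
\Phi_\odot\lesssim\frac{7n_1N_e\,\sigma_e\sqrt{2\delta/m_e}\;e^{-\delta/T_c}}{4\pi(1~\mathrm{AU})^2}\simeq4\times10^{-5}~\cm^{-2}\s^{-1}.
\end{equation}
This stays below the Galactic flux for $\delta\gtrsim15~\keV$. Smaller splittings would need a separate treatment.

\subsection{Accelerators and Supernovae}

The mixing $\epsilon^2=1.6\times10^{-7}$ is below the strongest NA48/2 limit on prompt decays, $2\times10^{-7}$~\cite{NA48}. The proper decay length of $A'$ is $16~\mu$m. Even at an energy of 3~TeV it travels only $1.5$~m, compared with the $480$~m baseline of FASER~\cite{FASER}.

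An off-shell $A'$ can still produce $\psi_1\psi_2$ pairs, which appear as missing energy~\cite{Berlin}. Integrating over the pair mass, the signal at NA64 in units of its limit is
\begin{equation}
\frac{\alpha'\epsilon^2}{3\pi}\int_{4m_1^2}ds\,\frac{s}{(s-m_{A'}^2)^2}\,\frac{\beta(3-\beta^2)}{2\,\epsilon_{\rm lim}^2(\sqrt s)},\qquad\beta=\sqrt{1-4m_1^2/s},
\end{equation}
where $\epsilon_{\rm lim}(M)$ is the limit on an invisible dark photon of mass $M$. The values tabulated in Ref.~\cite{Fabbrichesi} satisfy $\epsilon_{\rm lim}\geq0.95\times10^{-6}\,M/\MeV$ up to $150~\MeV$. Using this and $\beta(3-\beta^2)/2\leq1$, we obtain at most $0.65$. The region near $200$--$300~\MeV$, where $\epsilon_{\rm lim}\simeq7\times10^{-5}$, adds about $0.1$. The benchmark is thus allowed, and a modest increase in NA64 statistics would test it. Searches for the rescattering of the pairs pay a second factor of $\alpha'\epsilon^2$ and are weaker.

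Accelerator limits on the dipole are of order $10^{-5}\mu_B\simeq3\times10^{-3}~\GeV^{-1}$~\cite{Chu}, a hundred times weaker than Eq.~(\ref{eq:mulimit}). In a supernova core, $\psi$ scatters on protons and $X$ scatters on the thermal $\psi$ gas. Both mean free paths are far below a centimetre, so both species are trapped.

\subsection{$N_{\rm eff}$}

No new particle is lighter than $20~\MeV$. The only effect on $N_{\rm eff}$ comes from the entropy $s_d$ that remains in the eight states of $X$ and $\psi$ at neutrino decoupling, which later heats the photons. With $T_d=2.3~\MeV$~\cite{Boehm} and $x=m_1/T_d$,
\begin{equation}
\frac{s_d}{s_{e\gamma}}\simeq\frac{8\,x^3K_3(x)/2\pi^2}{11\pi^2/45}=0.013,\qquad\delta N_{\rm eff}\simeq-\frac43N_{\rm eff}\frac{s_d}{s_{e\gamma}}\simeq-0.05.
\end{equation}
This agrees with the $\Lambda$CDM measurement $N_{\rm eff}=2.99\pm0.17$~\cite{Planck}.

\subsection{Indirect Detection}

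Planck limits the power injected per unit volume, $p_{\rm ann}\rho_{\rm DM}^2$, to $p_{\rm ann}<3.2\times10^{-28}~\cm^3\s^{-1}\GeV^{-1}$~\cite{Planck}. This shows why the splitting is needed. For $\delta=0$, Eq.~(\ref{eq:psi}) would settle at $Ky_\psi^2=Q$, and the fermions would annihilate into $e^+e^-$ as fast as they are produced. We would then have $p_{\rm ann}\sim Qm_1/m_X^2\sim10^{-24}~\cm^3\s^{-1}\GeV^{-1}$. For $\delta=25~\keV$ the excited state is gone long before recombination and this channel is absent, as in Ref.~\cite{Feldstein}.

The leading remaining process is $\psi_1\psi_1\to A'\gamma$, with one gauge vertex and one dipole vertex. For a Dirac fermion at rest and a photon of momentum $k$, energy $\omega$ and polarization $\varepsilon$ in Coulomb gauge, the dipole vertex and propagator reduce to
\begin{equation}
\frac{\slashed p-\slashed k+m_1}{2m_1\omega}\,\mu_\psi\,\slashed k\slashed\varepsilon\,u(p)=\mu_\psi\left(\slashed\varepsilon+\frac{\slashed k\slashed\varepsilon}{\omega}\right)u(p).
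\end{equation}
The first term vanishes in the spin-singlet trace. The second is the expression for an electric charge $e$, up to a sign, with $e\to2m_1\mu_\psi$. For a charged fermion the two-vector cross section is $2\pi\alpha\alpha'\omega/m_1^3$, and it is the same for two identical Majorana components. Hence
\begin{equation}
(\sigma v)_{A'\gamma}=2\alpha'\mu_\psi^2\left(1-\frac{m_{A'}^2}{4m_1^2}\right)=4.2\times10^{-28}~\cm^3/\s.
\end{equation}
The three-body channel $\psi_1\psi_1\to A'e^+e^-$ has pair mass below $q=2m_1-m_{A'}$. Integrating the off-shell propagator up to $q$ gives
\begin{equation}
(\sigma v)_{A'ee}\leq\frac{2\pi\alpha'^2}{m_1^2}\,\frac{\alpha\epsilon^2}{6\pi}\,\frac{q^4}{(m_{A'}^2-q^2)^2}=2\times10^{-29}~\cm^3/\s.
\end{equation}
The boosted $\psi_1$ deposits a negligible energy, since its probability to scatter on baryons in a Hubble time at recombination is below $10^{-8}$. Even with complete absorption of the annihilation products and the upper value in Eq.~(\ref{eq:ypsi}),
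\begin{equation}
p_{\rm ann}\leq y_\psi^2\left[(\sigma v)_{A'\gamma}+(\sigma v)_{A'ee}\right]\frac{m_1}{m_X^2}\simeq2.6\times10^{-28}~\cm^3\s^{-1}\GeV^{-1},
\end{equation}
which satisfies the limit. Once Eq.~(\ref{eq:mulimit}) is imposed, the margin exceeds a factor of four.

The two-body process also gives a Galactic gamma-ray line at $7.2~\MeV$, with an all-sky flux below $4\times10^{-5}~\cm^{-2}\s^{-1}$. This is about ten times smaller than the inner-Galaxy continuum measured by COMPTEL in the same band~\cite{Essig}, and it is a target for future MeV telescopes.

\section{Summary}\label{sec:summary}

We have constructed a thermal $Z_3$ DM model whose semi-annihilation gives an electronic recoil line in xenon detectors, with no additional radiation. The slow fermion from $X+X\to\overline X+\psi_1$ is excited on nuclei in the Earth and radiates in the detector. For a transparent Earth the rate exceeds that of elastic electron scattering by nearly $10^4$, and Eq.~(\ref{eq:bound}) bounds it from below at any optical depth. With 20 MeV masses and a 25 keV splitting we find at least 100 events per tonne-year, whereas the elastic mechanism is now limited to a few. The accelerator, stellar and cosmological constraints that we examined are satisfied, so it is XENONnT that limits the signal. Our numbers rely on an analytic freeze-out calculation, a uniform Earth and a counting estimate of the XENONnT sensitivity. The model can be tested further by line searches at tens of keV, by missing-energy experiments, and by searches for a visible dark photon near $30~\MeV$.

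\begin{thebibliography}{99}
\bibitem{XENON1T} E.~Aprile et al. (XENON), Phys. Rev. D \textbf{102}, 072004 (2020), arXiv:2006.09721.
\bibitem{XENONnT} E.~Aprile et al. (XENON), Phys. Rev. Lett. \textbf{129}, 161805 (2022), arXiv:2207.11330.
\bibitem{Agashe} K.~Agashe, Y.~Cui, L.~Necib and J.~Thaler, JCAP \textbf{10}, 062 (2014), arXiv:1405.7370.
\bibitem{Kannike} K.~Kannike, M.~Raidal, H.~Veerm\"ae, A.~Strumia and D.~Teresi, arXiv:2006.10735.
\bibitem{Fornal} B.~Fornal, P.~Sandick, J.~Shu, M.~Su and Y.~Zhao, arXiv:2006.11264.
\bibitem{KT} P.~Ko and Y.~Tang, arXiv:2006.15822.
\bibitem{Hambye} T.~Hambye, JHEP \textbf{01}, 028 (2009), arXiv:0811.0172.
\bibitem{DEramo} F.~D'Eramo and J.~Thaler, JHEP \textbf{06}, 109 (2010), arXiv:1003.5912.
\bibitem{NA64} Y.~M.~Andreev et al. (NA64), Phys. Rev. Lett. \textbf{131}, 161801 (2023), arXiv:2307.02404.
\bibitem{Fabbrichesi} M.~Fabbrichesi, E.~Gabrielli and K.~M\"u\"ursepp, arXiv:2610.08911, Table III.
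\bibitem{BK1} B.~Betancourt Kamenetskaia, M.~Fujiwara, A.~Ibarra and T.~Toma, Phys. Lett. B \textbf{864}, 139425 (2025), arXiv:2501.12117.
\bibitem{BK2} B.~Betancourt Kamenetskaia, M.~Garny, A.~Ibarra, A.~Musumeci and M.~Reichard, arXiv:2606.14495.
\bibitem{FT} M.~Fujiwara and T.~Toma, arXiv:2606.02751.
\bibitem{Feldstein} B.~Feldstein, P.~W.~Graham and S.~Rajendran, arXiv:1008.1988.
\bibitem{Eby} J.~Eby, P.~J.~Fox, R.~Harnik and G.~D.~Kribs, arXiv:1904.09994.
\bibitem{Bell} N.~F.~Bell et al., arXiv:2006.12461.
\bibitem{Baryakhtar} M.~Baryakhtar, A.~Berlin, H.~Liu and N.~Weiner, arXiv:2006.13918.
\bibitem{Emken} T.~Emken, J.~Frerick, S.~Heeba and F.~Kahlhoefer, arXiv:2112.06930.
\bibitem{Plestid} R.~Plestid, arXiv:2010.04193.
\bibitem{KPS} D.~Kim, J.-C.~Park and S.~Shin, arXiv:1612.06867.
\bibitem{HighZ} \emph{Search for boosted dark matter with high-Z material in underground experiments}, arXiv:2002.04995.
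\bibitem{TSW} D.~Tucker-Smith and N.~Weiner, Phys. Rev. D \textbf{64}, 043502 (2001), hep-ph/0101138.
\bibitem{BCS} P.~Bandyopadhyay, D.~Choudhury and D.~Sachdeva, Phys. Rev. D \textbf{107}, 015020 (2023), arXiv:2206.05811.
\bibitem{KolbTurner} E.~W.~Kolb and M.~S.~Turner, \emph{The Early Universe} (Addison-Wesley, 1990).
\bibitem{DS50} P.~Agnes et al. (DarkSide), arXiv:2207.11966.
\bibitem{AnNie} H.~An and H.~Nie, arXiv:2604.21996.
\bibitem{NA48} J.~R.~Batley et al. (NA48/2), Phys. Lett. B \textbf{746}, 178 (2015), arXiv:1504.00607.
\bibitem{FASER} FASER Collaboration, arXiv:2612.35105.
\bibitem{Berlin} A.~Berlin, P.~deNiverville, A.~Ritz, P.~Schuster and N.~Toro, arXiv:2003.03379.
\bibitem{Chu} X.~Chu, J.-L.~Kuo and J.~Pradler, arXiv:2001.06042.
\bibitem{Boehm} C.~Boehm, M.~J.~Dolan and C.~McCabe, arXiv:1303.6270.
\bibitem{Planck} N.~Aghanim et al. (Planck), Astron. Astrophys. \textbf{641}, A6 (2020), arXiv:1807.06209.
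\bibitem{Essig} R.~Essig, E.~Kuflik, S.~D.~McDermott, T.~Volansky and K.~M.~Zurek, arXiv:1309.4091.
\end{thebibliography}

\end{document}
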